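# Perfect matchings, perfect powers and Poncelet's porism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu asked which periodic 0–1 weightings of the Aztec diamond have nice enumeration formulas. We give a decidable necessary and sufficient condition for a perfect-power formula, valid for all periodic rational weightings, zeros included. The governing invariant is the line bundle $\mathcal O(1,-1)$ on the normalized spectral curve. If it is torsion, the counts are perfect powers times an explicit linear recurrence sequence, and this extra factor is absent for positive weights. If it is not torsion, then either the counts are eventually zero, or the first $N$ counts involve at least $cN$ primes and no formula of MacMahon type exists. For positive weights, a product formula exists if and only if domino shuffling is periodic up to gauge.

## 1. Introduction

### 1.1 The problem

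Draw the square lattice with black vertices $b_{i,j}=(2i+1,2j)$ and white vertices $w_{i,j}=(2i,2j+1)$, joining diagonal neighbours. Let $A=(a_{ij})$ be a rational $2k\times2k$ matrix, indexed modulo $2k$ starting from $0$. (A rectangular period can be repeated until it is square.) Give the edge with midpoint $(i+\frac12,j+\frac12)$ the weight $a_{ij}$. Zero weights delete edges, and so encode other lattices.

The vertices in $[0,2n]^2$ span the Aztec diamond of order $n$. Let $Z_n$ be the total weight of its perfect matchings, with $Z_0=1$. We say that $(Z_n)$ is of **power type** if there is a $q\ge1$ such that, for every $r$,
$$|Z_{r+qt}|=\alpha_r^{\binom t2}\beta_r^{\,t}\gamma_r\qquad(t\ge0),$$
with rational $\alpha_r,\beta_r>0$ and $\gamma_r\ge0$. A prime *divides* a nonzero rational number if it divides its numerator or denominator.

Ciucu [Ci] proved several formulas of power type by observing that domino shuffling returns to its starting point up to rescaling, in one case after twelve steps and in another after thirty. He closed by asking for a classification of the 0–1 matrices "that give rise to nice enumeration results".

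### 1.2 Previous work

The known formulas include the powers of $2$ of Elkies, Kuperberg, Larsen and Propp [EKLP], Yang's powers of $5$ [Ya], Ciucu's powers of $13$ and $3$ [Ci], and families due to Lai [La] and to Di Francesco and Soto-Garrido [DS].

Shuffling is now understood as an integrable map (Goncharov–Kenyon [GK], Fock [Fo]). Borodin and Duits [BD] linearized the corresponding flow for a two-parameter family on an elliptic curve and studied its periodic cases. Chhita and Duits [CD] identified such flows with shuffling, and Berggren and Borodin [BB] treated generic positive periodic weights. Boutillier and de Tilière [BT] expressed $Z_n$, for positive weights, through theta functions and prime forms.

Thus, for positive weights, it is essentially known that a torsion condition is *sufficient* for a formula. To my knowledge no converse was known, and there was no general result allowing zero weights.

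### 1.3 Results

The Kasteleyn operator is
$$Kb_{i,j}=a_{2i,2j}w_{i,j}+a_{2i+1,2j}w_{i+1,j}+a_{2i,2j-1}w_{i,j-1}-a_{2i+1,2j-1}w_{i+1,j-1}.$$
Let $x$ act on vertices by $i\mapsto i+k$, and $y$ by $j\mapsto j-k$. In the bases $b_{i,j}$ and $w_{i,j}$ with $0\le i,j<k$, the operator becomes a $k^2\times k^2$ matrix $K(x,y)$. Its determinant $P(x,y)$ has degree at most $k$ in each variable.

If $P\ne0$, let $C\subset X=\mathbb P^1\times\mathbb P^1$ be its zero scheme as a section of $\mathcal O(k,k)$. This *spectral curve* may be singular, reducible or nonreduced. Let $\nu:\tilde C\to C$ be the normalization of $C_{\rm red}$, and put
$$L=\mathcal O_X(1,-1).$$

- $A$ is **balanced** if $P\neq0$ and $L$ has degree $0$ on every geometric component of $C$.
- $A$ is **Poncelet of order $m$** if, in addition, $\nu^*L$ has finite order $m$.

So $A$ is Poncelet when the polar divisors of $x$ and $y$ on $\tilde C$ differ by a torsion class. For $k=2$ this is the closure condition of Poncelet's porism (§7).

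**Theorem A.** *Let $A$ be any rational $2k\times 2k$ matrix.*

**(0)** *If $A$ is not balanced, then $Z_n=0$ for all large $n$.*

**(1)** *If $A$ is Poncelet of order $m$, then for each $r\geq 0$,*
$$Z_{r+kmt}=\pm\,\alpha^{\binom t2}\beta^{\,t}\gamma\,\det(UT^tV)\qquad(t\ge0).\tag{1.1}$$
*Here $\alpha,\beta\in\mathbb Q^*$, $\gamma\in\mathbb Q$ and the rational matrices $U,T,V$ depend on $r$. The matrices are computable from $A$, and $T$ is invertible. The determinant can be omitted if $C$ is smooth or if all entries of $A$ are positive.*

**(2)** *If $A$ is balanced but not Poncelet, then $\{n:Z_n\ne0\}$ is, up to a finite set, a nonempty union of residue classes. There are $c,c'>0$ such that, for every $N\geq1$ and every set $I\subset\{n\le N:Z_n\neq0\}$,*
$$\#\{p:\ p\text{ divides }Z_n\text{ for some }n\in I\}\ \ge\ c\,|I|^3/N^2-c'.\tag{1.2}$$

There are only $o(N)$ primes below $N\sqrt{\log N}$. Hence in case (2), outside a set of $n$ of density zero, every nonzero $Z_n$ has a prime factor larger than $n\sqrt{\log n}$. This excludes every formula built by multiplying and dividing integers of size $O(n)$, such as MacMahon's.

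**Corollary B.** *Suppose $Z_n\ne0$ for infinitely many $n$. The following are equivalent:*

1. *$(Z_n)$ is of power type.*
2. *Only finitely many primes divide the nonzero $Z_n$.*
3. *$A$ is Poncelet, and for $0\le r<km$ the sequence $\det(UT^tV)$ is an interlacing of geometric progressions, possibly zero.*

*There is an algorithm deciding whether a given $A$ has these properties.*

This answers Ciucu's question for perfect-power formulas, by a criterion rather than a list. The determinant cannot be dropped in general: Example 3 is a 0–1 matrix whose counts are Fibonacci numbers.

For positive weights the answer is simpler. Let $\mathsf d$ be Ciucu's shuffling operator, recalled in §6. The *face weights* of $A$ are
$$Y_{ij}(A)=\frac{a_{ij}\,a_{i+1,j+1}}{a_{i,j+1}\,a_{i+1,j}},\qquad i\equiv j\pmod 2.$$
They determine the weighting up to gauge.

**Theorem C.** *For a positive rational matrix $A$ the following are equivalent:*

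**(a)** *$(Z_n)$ is of power type.*

**(b)** *Infinitely many $Z_n$ have all their prime factors in one finite set.*

**(c)** *For a set of $n$ of positive upper density, $Z_n$ has no prime factor above $n\sqrt{\log n}$.*

**(d)** *The face weights of $\mathsf d^nA$, $n\ge1$, are periodic in $n$.*

**(e)** *$A$ is Poncelet.*

So for positive weights Ciucu's method, applied up to gauge, finds every product formula that exists.

The arithmetic behind Theorem A(2) is the following result. Its elliptic-curve prototype is due to Everest and Shparlinski [ES].

**Theorem D.** *Let $G$ be a connected commutative algebraic group over a number field $F$, and let $g\in G(F)$ generate a Zariski dense subgroup. Let $\pi:G\to B$ be a homomorphism onto a nonzero abelian variety. Let $\Theta$ be an effective divisor on $G$ with $0\notin\Theta$ and $\mathcal O(\Theta)\cong\pi^*\mathcal H$, where $\mathcal H$ is ample. Fix models of $G,g,\Theta$ over a ring of $S$-integers.*

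*There are $c,c'>0$ with the following property. If $I\subset\{0,\dots,N\}$ and $sg\notin\Theta$ for all $s\in I$, then at least $c|I|^3/N^2-c'$ primes $\mathfrak p$ satisfy $sg\in\Theta\pmod{\mathfrak p}$ for some $s\in I$.*

## 2. The Aztec diamond computes sheaf cohomology

Viewing $K(x,y)$ as a map of vector bundles goes back to Kenyon and Okounkov [KO]; see also [GGK]. We choose the bundles so that the induced map on $H^1$ is the Kasteleyn matrix of the finite diamond. This section works over any field.

Let $K_n$ be the restriction of $K$ to the diamond of order $n$. Its black vertices are the $b_{i,j}$ with $0\le i<n$, $0\le j\le n$. Its white vertices are the $w_{i,j}$ with $0\le i\le n$, $0\le j<n$. Each face has exactly one negative edge, so $\det K_n=\pm Z_n$ by Kasteleyn's theorem.

Put $\delta_i(n)=\lceil (n-i)/k\rceil$. For $0\le i<k$, this is the number of integers in $[0,n)$ congruent to $i$ modulo $k$. Define
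$$\mathcal B_n=\bigoplus_{0\le i,j<k}\mathcal O\big(\delta_i(n)-1,\,-\delta_j(n+1)-1\big)\,b_{i,j},$$
$$\mathcal W_n=\bigoplus_{0\le i,j<k}\mathcal O\big(\delta_i(n+1)-1,\,-\delta_j(n)-1\big)\,w_{i,j}.$$
The relations $\delta_{i+1}(n+1)=\delta_i(n)\le\delta_i(n+1)$ and $\delta_{i+k}=\delta_i-1$ show that the entries of $K(x,y)$ have the degrees needed to define a morphism $\mathcal B_n\to\mathcal W_n$. Its determinant is $P\in H^0(\mathcal O(k,k))$. Let $\mathcal F_n$ be its cokernel. Increasing $n$ by $k$ twists the morphism by $L$, so
$$\mathcal F_{n+k}=\mathcal F_n\otimes L.$$

**Lemma 2.1.** *The bundles $\mathcal B_n$ and $\mathcal W_n$ have cohomology only in degree $1$. In monomial bases, the map $H^1(\mathcal B_n)\to H^1(\mathcal W_n)$ is $K_n$. If $P\ne0$, then*
$$H^0(\mathcal F_n)=\ker K_n,\qquad H^1(\mathcal F_n)=\operatorname{coker}K_n .$$

*Proof.* For $a,b\ge0$, the bundle $\mathcal O(a-1,-b-1)$ has only $H^1$, with Čech basis
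$$x^uy^{-1-v},\qquad 0\le u<a,\quad 0\le v<b.$$
A polynomial acts by multiplying and discarding the monomials outside the target's range. Identify $x^uy^{-1-v}b_{i,j}$ with $b_{i+ku,j+kv}$, and likewise for white vertices. The bases become the vertex sets of the diamond, and the map becomes $K_n$.

If $P\neq0$, then $\mathcal B_n\to\mathcal W_n$ is injective, and the long exact sequence gives the last assertion. ∎

When $P\ne0$, the sheaf $\mathcal F_n$ is an $\mathcal O_C$-module whose support is all of $C$, and $\chi(\mathcal F_n)=0$. It has a locally free resolution of length one on $X$, so it has no nonzero subsheaf of finite length.

**Proof of Theorem A(0).** Work over $\overline{\mathbb Q}$. There is an integral curve $C'$ on which $P$ vanishes and $L$ has negative degree. If $P=0$, take a line $x=\mathrm{const}$. Otherwise take a suitable component of $C$, using $\deg L|_C=0$.

The sheaf $\mathcal F_r|_{C'}$ has positive rank, so $\chi(\mathcal F_{r+kt}|_{C'})\to-\infty$ as $t\to\infty$. Thus $H^1(\mathcal F_n|_{C'})\ne0$ for large $n$. Also $H^2(\mathcal W_n(-C'))=0$ for large $n$, so both maps
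$$H^1(\mathcal W_n)\to H^1(\mathcal W_n|_{C'})\to H^1(\mathcal F_n|_{C'})$$
are onto. Their composite kills the image of $K_n$. Hence $Z_n=0$. ∎

## 3. The Poncelet case

We prove (1.1). Work over $\mathbb Q$, fix $r$, and write $\mathcal F=\mathcal F_r$ and $M=L^m$. We omit tensor signs in twists by $M$.

### Step 1. A periodic sheaf containing $\mathcal F$

Let $\mathcal K$ be the total ring of fractions of $C$. Choose a nowhere vanishing section of $\nu^*M$, and lift it to $f\in M\otimes\mathcal K$.

If $\sigma$ is a local generator of $M$ on $C$, then $u=f/\sigma$ and $u^{-1}$ are integral over $\mathcal O_C$. Indeed, this holds modulo nilpotents, and nilpotents do not affect integrality. Therefore
$$\mathcal G=\sum_{j\in\mathbb Z}u^j\mathcal F\ \subset\ \mathcal F\otimes\mathcal K$$
is a coherent sheaf, independent of $\sigma$. The quotient $\mathcal Q=\mathcal G/\mathcal F$ has finite length, and multiplication by $f$ is an isomorphism $\mathcal G\to\mathcal GM$.

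If $H^1(\mathcal G)\ne0$, then $H^1(\mathcal FM^t)\ne0$ for all $t$. In that case (1.1) holds with $\gamma=0$ and empty matrices.

Assume $H^1(\mathcal G)=0$. Then the cohomology of $\mathcal FM^t$ is the kernel and cokernel of
$$H^0(\mathcal GM^t)\longrightarrow H^0(\mathcal QM^t).\tag{3.1}$$
These two spaces have equal dimension because $\chi(\mathcal FM^t)=0$.

Choose one generator $\sigma$ near the finite support of $\mathcal Q$. Fix bases of $H^0(\mathcal G)$ and $H^0(\mathcal Q)$, and transport them by $f^t$ and $\sigma^t$ respectively. Put $W=H^0(\mathcal G/\mathcal I\mathcal G)$, where $\mathcal I=\operatorname{Ann}\mathcal Q$. Then (3.1) has matrix $UT^tV$, where
$$V:H^0(\mathcal G)\to W,\qquad U:W\to H^0(\mathcal Q)$$
are the natural maps and $T$ is multiplication by $u$ on $W$.

Put $D_t=\det(UT^tV)$. This is a matrix coefficient of an exterior power of $T^t$. So $(D_t)$ is a linear recurrence sequence with nonzero characteristic roots.

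### Step 2. Comparing bases

For a coherent sheaf $\mathcal E$ on $X$, put
$$\lambda(\mathcal E)=\bigotimes_i\big(\det H^i(\mathcal E)\big)^{(-1)^{i+1}}.$$
A short exact sequence gives a natural isomorphism $\lambda(\mathcal E)\cong\lambda(\mathcal E')\otimes\lambda(\mathcal E'')$. These isomorphisms are compatible with exact $3\times3$ diagrams [KM]. We work up to sign throughout.

Represent $\mathcal O(a,b)$ by $\xi^a\eta^b\in\mathbb Z[\xi^{\pm1},\eta^{\pm1}]$. The twisted Euler sequences
$$0\to\mathcal O(a-1,b)\to\mathcal O(a,b)^{\oplus2}\to\mathcal O(a+1,b)\to0,$$
together with their analogues in $b$, correspond to the monomial multiples of $(\xi-1)^2$ and $(\eta-1)^2$. The element $(\xi^m\eta^{-m}-1)^3$ is an integer combination of these. Fix one such expression. Tensoring the corresponding sequences with $\mathcal E$ gives an isomorphism
$$\kappa_{\mathcal E}:\ \lambda(\mathcal EM^3)\,\lambda(\mathcal EM^2)^{-3}\,\lambda(\mathcal EM)^{3}\,\lambda(\mathcal E)^{-1}\ \longrightarrow\ \mathbb Q .$$
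It is natural under isomorphisms of $\mathcal E$ and multiplicative in short exact sequences.

Call a sequence of nonzero vectors $e_t\in\lambda(\mathcal EM^t)$, $t\ge0$, *regular* if
$$\kappa_{\mathcal EM^t}\big(e_{t+3}\,e_{t+2}^{-3}\,e_{t+1}^3\,e_t^{-1}\big)$$
is independent of $t$ up to sign. We need four facts.

1. If $\mathcal E$ is a sum of bundles $\mathcal O(a,b)$, the monomial bases give a regular sequence. Indeed, the Euler sequences are exact over $\mathbb Z$ and all cohomology groups involved are free over $\mathbb Z$, so the value is $\pm1$.
2. If $\phi:\mathcal E\to\mathcal EM$ is an isomorphism, then $e_t=\phi^te_0$ is regular, by naturality.
3. Regular sequences for two terms of a short exact sequence induce a regular sequence for the third, by multiplicativity.
4. The ratio of two regular sequences for the same sheaf has constant third multiplicative difference up to sign. It therefore equals $\pm\rho^{\binom t3}\alpha^{\binom t2}\beta^t\gamma$ with $\rho,\alpha,\beta,\gamma\in\mathbb Q^*$.

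### Step 3. Conclusion

By facts 1–3, the sequences
$$0\to\mathcal B_r\to\mathcal W_r\to\mathcal F\to0,\qquad 0\to\mathcal F\to\mathcal G\to\mathcal Q\to0$$
give two regular sequences $e_t,e'_t\in\lambda(\mathcal FM^t)$.

If $\mathcal FM^t$ has no cohomology, then $\lambda(\mathcal FM^t)$ has a canonical element $1$. This element equals $\pm Z_{r+kmt}\,e_t$ by Lemma 2.1, and it equals $\pm D_t\,e'_t$ by (3.1). If $\mathcal FM^t$ has cohomology, both determinants vanish. By fact 4, in all cases
$$Z_{r+kmt}=\pm\rho^{\binom t3}\alpha^{\binom t2}\beta^t\gamma\,D_t .$$

The sequence $D_t$ is either identically zero or nonzero infinitely often. In the second case, compare logarithmic heights. The height of $Z_{r+kmt}$ is $O(t^2)$ and that of $D_t$ is $O(t)$, so $\rho=\pm1$. This proves (1.1).

If $C$ is reduced and $\mathcal F$ is a module over $\nu_*\mathcal O_{\tilde C}$, then $\mathcal G=\mathcal F$ and the determinant is absent. This covers smooth $C$. Positive weights are covered by Lemma 6.1 below. ∎

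## 4. Proof of Theorem D

As in [ES], we show that the total height of the first $N$ points is of order $N^3$, while one place contributes only $O(N^2)$. On an elliptic curve, the local bound comes from subtracting two points that are congruent to the origin. That argument is unavailable for a divisor in higher dimension. We replace it by a uniform zero estimate and a theta identity.

Normalize absolute values so that
$$h(z_1,\dots,z_R)=\sum_v\log\max(1,|z_1|_v,\dots,|z_R|_v)$$
is the absolute logarithmic height. In particular $\log|z|_v\le h(z)$ for every place $v$. **All implied constants in this section are independent of $v$.**

We use Serre's estimate [Se]: in a projective embedding of a commutative algebraic group, the point $tg$ has height $O(1+t^2)$. The same bound follows for the value at $tg$ of any fixed rational function that is regular there.

### 4.1 A uniform zero estimate

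**Lemma 4.1.** *Let $\mathcal V$ be a finite-dimensional space of sections of a line bundle on $G$. There is an $\ell$ such that each nonzero element of $\mathcal V$ vanishes at $tg$ for fewer than $\ell$ integers $t$.*

*Proof.* We use Skolem's method. Choose a prime $\mathfrak p\notin S$, lying over $p$. Since $g$ lies in a compact subgroup of $G(F_{\mathfrak p})$, there is a $q\geq1$ such that each map $\tau\mapsto (r+q\tau)g$, $0\le r<q$, extends to a locally analytic map on $\mathbb Z_p$.

For each $r$, cover $\mathbb Z_p$ by finitely many discs on which the bundle is trivialized and a basis of $\mathcal V$ is given by convergent power series. Each disc gives a linear map from $\mathcal V\otimes F_{\mathfrak p}$ to the Tate algebra $F_{\mathfrak p}\langle\tau\rangle$. This map is injective. Indeed, the disc contains an arithmetic progression of integers, whose image is Zariski dense because $G$ is connected.

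The Weierstrass degree is locally constant on the compact space $\mathbb P(\mathcal V\otimes F_{\mathfrak p})$, so it is bounded. By Strassmann's theorem it bounds the number of zeros in the disc. ∎

In particular, a proper closed subset of $G$ contains $tg$ for only finitely many $t$. So the set
$$E=\{t\in\mathbb Z:\ tg\in\Theta\text{ or }-tg\in\Theta\}$$
is finite and symmetric, and $0\notin E$.

### 4.2 A theta identity

Let $\vartheta$ be the canonical section of $\mathcal O(\Theta)$. By the theorem of the cube on $B$, there is a rational function $\Phi(\xi,\eta)$ on $G\times G$ with the same divisor as the formal expression
$$\frac{\vartheta(\xi+\eta)\,\vartheta(\xi-\eta)}{\vartheta(\xi)^2\,\vartheta(\eta)\,\vartheta(-\eta)} .$$
The functions $\Phi(\xi,0)$ and $\Phi(0,\eta)$ are units on $G$. Dividing by them and rescaling, we may assume $\Phi(\xi,0)=\Phi(0,\eta)=1$. Then
$$\Phi(\xi+\eta,\zeta)\,\Phi(\xi-\eta,\zeta)\,\Phi(\xi,\eta)^2=\Phi(\xi,\eta+\zeta)\,\Phi(\xi,\eta-\zeta)\,\Phi(\eta,\zeta)\,\Phi(-\eta,\zeta).\tag{4.1}$$
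To see this, substitute the formal expression: the two sides have the same divisor. Their ratio is a unit on $G^3$. By Rosenlicht's lemma it has the form $u_1(\xi)u_2(\eta)u_3(\zeta)$. It equals $1$ on $\xi=0$ and on $\zeta=0$, so it equals $1$ everywhere.

By the Künneth formula,
$$\Phi(\xi,\eta)=\sum_{i=1}^R\varphi_i(\xi)\,\psi_i(\eta),\tag{4.2}$$
with $\varphi_i\in H^0(G,\mathcal O(2\Theta))$ and linearly independent $\psi_i\in H^0(G,\mathcal O(\Theta+[-1]^*\Theta))$. Write $\varphi=(\varphi_1,\dots,\varphi_R)$.

### 4.3 The total height

**Lemma 4.2.** *There is a $c_1>0$ with $h(\varphi(sg))\ge c_1s^2-O(1)$ for all $s\notin E$.*

*Proof.* We first show, over $\mathbb C$, that $\pi$ takes only finitely many values on each fibre of $\varphi:G\setminus\Theta\to\mathbb A^R$.

On such a fibre the function $\Phi(\xi,\cdot)$ does not depend on $\xi$. Hence neither does the effective divisor $(\Theta-\xi)+(\xi-\Theta)$. This leaves finitely many possibilities for $\Theta-\xi$. So the fibre lies in finitely many cosets of the stabilizer $\Sigma$ of $\Theta$.

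The kernel of $\pi^*:\operatorname{Pic}B\to\operatorname{Pic}G$ is countable. Indeed, let $\bar G$ be a smooth projective compactification to which $\pi$ extends. The kernel of $\operatorname{Pic}\bar G\to\operatorname{Pic}G$ is generated by the boundary components. The kernel of $\operatorname{Pic}B\to\operatorname{Pic}\bar G$ is killed by the degree of a multisection, and so is finite.

For $b\in\pi(\Sigma)$, the bundle $t_b^*\mathcal H\otimes\mathcal H^{-1}$ lies in this countable kernel. The map $b\mapsto t_b^*\mathcal H\otimes\mathcal H^{-1}$ has finite fibres because $\mathcal H$ is ample. Thus the algebraic group $\pi(\Sigma)$ has countably many complex points, and is finite. This proves the claim.

It follows that the coordinates of $\pi(\xi)$, in a projective embedding of $B$, are algebraic over $F(\varphi_1,\dots,\varphi_R)$. Hence $h(\pi(\xi))=O(1+h(\varphi(\xi)))$ outside a proper closed subset. That subset contains only finitely many $sg$.

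Finally, $\pi(g)$ is not torsion, so the height of $s\pi(g)$ grows quadratically by the theory of Néron–Tate heights. ∎

### 4.4 The contribution of one place

For $s,t\notin E$, write $\Phi(s,t)=\Phi(sg,tg)$ and
$$\mu_v(s)=\log\max_i|\varphi_i(sg)|_v .$$
Let $H\ge1$. By (4.2) and Serre's estimate,
$$\log|\Phi(s,t)|_v\le\mu_v(s)+O(H^2)\qquad\text{for }|t|\le H.\tag{4.3}$$
Taking $t=0$ gives $\mu_v(s)\ge-O(1)$.

Conversely, take $\ell$ from Lemma 4.1 for the span of the $\psi_i$. Any $\ell$ of the vectors $(\psi_i(tg))_i$, for distinct $t\notin E$, span $F^R$. If these $t$ satisfy $|t|\le H$, some $R$ of the vectors form an invertible matrix, and the entries of its inverse have height $O(H^2)$. Solve (4.2) for $\varphi(sg)$ using this inverse. We find that, for given $s$ and $v$,
$$\log|\Phi(s,t)|_v\ge\mu_v(s)-O(H^2)\tag{4.4}$$
for all $t\in[-H,H]\setminus E$, with fewer than $\ell$ exceptions.

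Put $\ell'=2\ell+3|E|$.

**Lemma 4.3.** *Among any $\ell'$ integers outside $E$ that lie in an interval of length $H\geq 1$, at least one satisfies $\mu_v\le O(H^2)$.*

*Proof.* Let $s$ be one of the integers. Among them we can choose $s+t$ so that $t,\,s-t\notin E$ and (4.4) holds for $(s,t)$.

Next choose $j\in\{1,\dots,\ell'\}$ so that $j,\,t+j,\,t-j\notin E$ and (4.4), with $H$ replaced by $\ell'$, holds for both $(s+t,j)$ and $(s-t,j)$. This is possible because at most $3|E|+2(\ell-1)$ values are excluded.

Evaluate (4.1) at $(sg,tg,jg)$. Bound the left side from below by (4.4), and the right side from above by (4.3). Since $\mu_v(\pm t)\le O(H^2)$ by Serre's estimate, we get
$$\mu_v(s+t)+\mu_v(s-t)+2\mu_v(s)\le2\mu_v(s)+O(H^2).$$
As $\mu_v(s-t)\ge-O(1)$, this gives $\mu_v(s+t)\le O(H^2)$. ∎

Arrange the numbers $\mu_v^+(s)=\max(\mu_v(s),0)$, for $s\in\{0,\dots,N\}\setminus E$, in decreasing order. We claim that the $r$-th is $O(N^2/r^2)$.

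For $r<\ell'$ this is Serre's estimate. For $r\ge\ell'$, cut $[0,N]$ into $\lfloor r/\ell'\rfloor$ equal intervals. One of them contains $\ell'$ of the first $r$ indices, and Lemma 4.3 applies. Summing over $r$ gives
$$\sum_{s\in\{0,\dots,N\}\setminus E}\mu_v^+(s)=O(N^2),\tag{4.5}$$
uniformly in $v$.

On the other hand, Lemma 4.2 gives
$$\sum_v\sum_{s\in I\setminus E}\mu^+_v(s)=\sum_{s\in I\setminus E}h(\varphi(sg))\ge c_2|I|^3-O(N)$$
with $c_2>0$. By (4.5), at least $c|I|^3/N^2-O(1)$ places $v$ have $\mu_v(s)>0$ for some $s\in I\setminus E$.

Away from a fixed finite set of places, the $\varphi_i$ are regular on the model of $G\setminus\Theta$. At such a place $\mathfrak p$, the inequality $\mu_{\mathfrak p}(s)>0$ forces $sg\in\Theta\pmod{\mathfrak p}$. This proves Theorem D. ∎

## 5. The non-Poncelet case

Let $A$ be balanced, and work over $\overline{\mathbb Q}$. Since $H^1(\mathcal O_X(-k,-k))=0$, we have $H^0(\mathcal O_C)=\overline{\mathbb Q}$. In particular $C$ is connected.

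We use these standard facts, which do not require $C$ to be reduced [BLR, Chapters 8 and 9].

- $J=\operatorname{Pic}^0(C)$ is a smooth connected commutative algebraic group.
- Its points are the line bundles of degree zero on every component. In particular $L|_C\in J$.
- There is a Poincaré bundle $\mathcal P$ on $C\times J$, trivialized along a point of $C$.

Pullback by $\nu$ gives a homomorphism
$$\pi:J\to\tilde J=\prod_i\operatorname{Jac}(\tilde C_i),$$
where the $\tilde C_i$ are the components of $\tilde C$.

For a coherent sheaf $\mathcal E$ on $C$, let
$$\Lambda(\mathcal E)=\big(\det Rp_{2*}(p_1^*\mathcal E\otimes\mathcal P)\big)^{-1}\in\operatorname{Pic}J.$$
This is multiplicative in short exact sequences.

**Lemma 5.1.** *$\Lambda(\mathcal F_r)\cong\pi^*\mathcal H$ for an ample line bundle $\mathcal H$ on $\tilde J$.*

*Proof.* For $z\in C$, put $\mathcal P_z=\mathcal P|_{\{z\}\times J}$. The pullback of $\mathcal P$ to $\tilde C_i\times J$ is the pullback of the Poincaré bundle of $\tilde C_i$, normalized at a point $z_i$, tensored with $\mathcal P_{\nu(z_i)}$.

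So if $z,z'$ lie on one component of $C$, then $\mathcal P_z\otimes\mathcal P_{z'}^{-1}\in\pi^*\operatorname{Pic}^0\tilde J$. Since $C$ is connected and one $\mathcal P_z$ is trivial, every $\mathcal P_z$ lies in $\pi^*\operatorname{Pic}^0\tilde J$.

Modulo this subgroup, $\Lambda$ is therefore trivial on sheaves of finite length, and $\Lambda(\nu_*\mathcal O_{\tilde C_i})$ is the pullback of a theta bundle on $\operatorname{Jac}(\tilde C_i)$.

In the Grothendieck group of coherent sheaves on $C$, the class of $\mathcal F_r$ equals $\sum_i n_i[\nu_*\mathcal O_{\tilde C_i}]$ plus a combination of points. Here $n_i\ge1$ is the generic length of $\mathcal F_r$ on the $i$-th component. The lemma follows. ∎

**Proof of Theorem A(2).** Choose $q\ge1$ so that the Zariski closure $G$ of the group generated by $g=L^q|_C$ is connected. Since $A$ is not Poncelet, $B=\pi(G)$ is a nonzero abelian variety.

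Consider a residue class modulo $kq$ that contains an index with nonzero count, and let $r$ be the least such index. The class of $0$ qualifies, since $Z_0=1$.

As $\chi(\mathcal F_r)=0$, the complex defining $\Lambda(\mathcal F_r)$ is locally a square matrix. Its determinant is a section of $\Lambda(\mathcal F_r)$. It vanishes exactly at those $\xi\in J$ for which $\mathcal F_r\otimes\xi$ has cohomology. By Lemma 2.1 it does not vanish at $0$. Let $\Theta$ be its zero divisor on $G$. By Lemma 5.1, the data $(G,g,\pi,\Theta)$ satisfy the hypotheses of Theorem D over some number field $F$.

By Lemma 2.1, $Z_{r+kqs}=0$ if and only if $sg\in\Theta$. By Lemma 4.1 this happens for only finitely many $s$. This proves the assertion about zeros.

Now spread out $A$, $C$, $G$, $g$ and $\mathcal P$ over a ring of $S$-integers. Spread out also the isomorphisms expressing that $\mathcal P$ is multiplicative on $G$ and that its fibre at $g$ is $L^q$. Enlarge $S$ so that $P\not\equiv0$ modulo every $\mathfrak p\notin S$.

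Then $\mathcal F_r$ is flat over the base, and its reduction is the sheaf attached to $A\bmod\mathfrak p$. Formation of the determinant section commutes with reduction. Lemma 2.1 over the residue field gives
$$sg\in\Theta\pmod{\mathfrak p}\iff Z_{r+kqs}\equiv0\pmod{\mathfrak p}.$$

Given $I$, some residue class contains at least $|I|/(kq)$ of its elements. Apply Theorem D to that class. At most $[F:\mathbb Q]$ primes of $F$ lie over each rational prime, so (1.2) follows. ∎

**Proof of Corollary B.** Clearly 1 implies 2, and 3 implies 1 by (1.1).

Assume 2. Cases (0) and (2) of Theorem A are excluded, so $A$ is Poncelet. By (1.1), only finitely many primes divide the nonzero $D_t$. Pólya's theorem [Po] says that a rational linear recurrence sequence with this property is eventually an interlacing of geometric progressions. The characteristic roots of $(D_t)$ are nonzero, so this holds from $t=0$. This proves 3.

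The algorithm has three steps.

1. Factor $P$ and test whether $A$ is balanced.
2. Test whether $\nu^*L$ is torsion. This is classical [Ri]: reduction at two good primes bounds the possible order, and Riemann–Roch computations test each candidate and produce $f$.
3. Compute $U,T,V$ as in §3. Choose $q$ divisible by the order of every root of unity that is a ratio of characteristic roots of $(D_t)$. Then $(D_t)$ is an interlacing of geometric progressions exactly when each of its $q$ subsequences of step $q$ is geometric. This is a finite check. ∎

## 6. Positive weights

Let $A$ be positive. The Newton polygon of $P$ is then $[0,k]^2$. By Kenyon, Okounkov and Sheffield [KOS], $C$ is a possibly singular Harnack curve. We use the following consequences [MR, KO], valid for all positive real weights.

- $C$ is reduced and irreducible. In particular $A$ is balanced.
- Its only singularities are isolated real nodes in $(\mathbb R^*)^2$.
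- $C(\mathbb R)$ has exactly $(k-1)^2+1$ connected components, counting these nodes.

The next lemma is implicit in [KO] for the hexagonal lattice. We give a direct proof.

**Lemma 6.1.** *Each $\mathcal F_r$ is the direct image of a line bundle on $\tilde C$.*

*Proof.* The sheaf $\mathcal F_r$ is torsion-free of rank one on $C$. At a node, such a sheaf is either free or isomorphic to $\nu_*\mathcal O_{\tilde C}$. So it suffices to show that $K(x_0,y_0)$ has corank at least $2$ at each node $(x_0,y_0)$.

After a change of sign, $P$ has a nondegenerate local minimum at the node, with value $0$. Perturb the weights slightly. The smooth real components persist, and each node becomes an oval, a point or the empty set. The number of components is constant, so no node disappears.

The local minimum value of $P$ is thus a smooth nonpositive function of the weights, and it vanishes at $A$. Its derivative at $A$ is therefore zero:
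$$\frac{\partial P}{\partial a_{ij}}(x_0,y_0)=0\qquad\text{for all }i,j.$$

Suppose the corank is $1$. Let $\phi$ and $\psi$ span the right and left kernels; they are functions on the black and white vertices of the quotient graph on the torus. The adjugate matrix is a nonzero multiple of $\phi\psi^{\mathsf T}$. So the displayed equations say that $\phi(b)\psi(w)=0$ for every edge $bw$.

Let $\Gamma_\phi$ be a connected component of the union of the edges meeting $\operatorname{supp}\phi$, and define $\Gamma_\psi$ likewise. These two subgraphs are vertex-disjoint. Hence the images of their first homology groups in that of the torus cannot both have rank $2$. Say the image for $\Gamma_\phi$ has rank at most $1$.

Then there is $(a,b)\ne(0,0)$ such that replacing $(x_0,y_0)$ by $(\tau^ax_0,\tau^by_0)$, for $\tau>0$, changes the entries of $K$ along $\Gamma_\phi$ only by a gauge transformation. The restriction of $\phi$ to $\Gamma_\phi$ is itself a kernel vector. Rescaling it gives a kernel vector of $K(\tau^ax_0,\tau^by_0)$ for every $\tau>0$. This is impossible, because the node is an isolated real point. ∎

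This completes the proof of Theorem A.

**Proof of Theorem C.** Theorem A gives (e)⇒(a) and (c)⇒(e). Clearly (a) implies (b) and (c). It remains to prove (b)⇒(e) and (e)⇒(d)⇒(b).

*(b)⇒(e).* We may assume that $\tilde C$ has genus $p_g\geq1$, and that the indices in (b) all have the form $r+kt$ for one $r$. Write $\mathcal F_r=\nu_*\mathcal N$. Since $\chi(\mathcal N)=0$, the bundle $\mathcal N$ has degree $p_g-1$.

Spread out and apply Lemma 2.1 modulo primes, as in §5. For some finite $S$ and infinitely many $t$, the bundle $\mathcal N\otimes\nu^*L^t$ is an $S$-integral point of the complement of the theta divisor in $\operatorname{Pic}^{p_g-1}(\tilde C)$.

By Faltings [Fa], the complement of an ample divisor in an abelian variety has only finitely many $S$-integral points. So two of these points coincide, and $\nu^*L$ is torsion.

*Two identities.* Recall the definition of $\mathsf d$. Divide $A$ into $2\times2$ blocks, and put
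$$\Delta_{uv}=a_{2u,2v}a_{2u+1,2v+1}+a_{2u,2v+1}a_{2u+1,2v}.$$
Rotate each block by $180^\circ$ and divide it by its $\Delta_{uv}$, obtaining a matrix $A'$. Then $(\mathsf dA)_{ij}=A'_{i+1,j+1}$.

Write $Z_n^{u,v}$ for the count attached to the translate $(a_{i+2u,j+2v})$. Propp's Reduction Theorem [Ci, Corollary 2.7 and Lemma 3.5] states that
$$Z_n^{u,v}(A)=Z^{u,v}_{n-1}(\mathsf dA)\prod_{0\le i,j<n}\Delta_{u+i,v+j}.\tag{6.1}$$
It implies the following form of Kuo's condensation identity [Ku]. With $\rho_n=Y_{00}(\mathsf d^nA)$,
$$\rho_n=\frac{a_{0,0}\,a_{2n+1,2n+1}\,Z_n^{1,0}Z_n^{0,1}}{a_{0,2n+1}\,a_{2n+1,0}\,Z_n^{0,0}Z_n^{1,1}},\qquad
1+\rho_n=\frac{Z_{n+1}^{0,0}\,Z_{n-1}^{1,1}}{a_{0,2n+1}\,a_{2n+1,0}\,Z_n^{0,0}Z_n^{1,1}},\tag{6.2}$$
for $n\ge0$ and $n\ge1$ respectively.

To check this, substitute (6.1) into either fraction. All the $\Delta$'s cancel except corner ones, and these turn the corner entries of $A$ into those of $\mathsf dA$. So each fraction is unchanged under $(n,A)\mapsto(n-1,\mathsf dA)$. The first identity is the definition when $n=0$. When $n=1$, the second fraction becomes $Z_1(\mathsf dA)/\big((\mathsf dA)_{01}(\mathsf dA)_{10}\big)=1+\rho_1$.

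*(e)⇒(d).* All translates of $A$ have the same spectral curve, so all are of power type. By (6.2), on each class $n=r+qt$ for a suitable $q$, we have $\rho_n=e^{p_1(t)}$ and $1+\rho_n=e^{p_2(t)}$ with real polynomials $p_1,p_2$.

If $p_1\to-\infty$, then $p_2\to0$, so $p_2=0$. If $p_1\to+\infty$, then $p_2-p_1\to0$, so $p_2=p_1$. Both conclusions are impossible. Hence $p_1$ is constant and $\rho_n$ is periodic.

The same holds for every $Y_{2u,2v}(\mathsf d^nA)$. The remaining faces are covered by the relation $Y_{2u-1,2v-1}(\mathsf dA)=Y_{2u,2v}(A)$.

*(d)⇒(b).* Let $S$ contain the primes dividing the entries of $A$, the $\Delta_{uv}$, and the finitely many numbers $1+Y_{2u,2v}(\mathsf d^nA)$. The second identity in (6.2), applied to all translates, shows by induction that every $Z_n^{u,v}$ is an $S$-unit. ∎

## 7. Matrices of size 4×4

Let $k=2$ and suppose $C$ is smooth, so that it has genus one. From a point of $C$, move horizontally to the other point of $C$ on that line, and then move vertically in the same way. The composite step is translation by $L$. This is the Poncelet map in the form used by Griffiths and Harris [GH].

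By Mazur's theorem [Ma], a rational torsion point on an elliptic curve has order at most $12$. Theorem A therefore gives a short test:

*The counts are of power type if and only if this staircase path closes up within twelve steps.*

**Example 1 (Aztec dungeons).** Ciucu reduces the dungeons of [Ci, Theorem 3.10] to the matrix with $a_{00}=a_{01}=a_{10}=a_{11}=\frac12$, $a_{22}=a_{33}=0$, and all other entries $1$. Its spectral curve is smooth, with
$$-2P=(1-x)(1-y)(x+y)+13\,xy .$$
It contains the closed hexagon
$$(0,0),\ (0,1),\ (\infty,1),\ (\infty,\infty),\ (1,\infty),\ (1,0).$$
So the matrix is Poncelet of order $3$. This hexagon accounts for the existence of the dungeon formula, which in [Ci] comes from computing twelve shuffles.

**Example 2 (a 0–1 matrix with no product formula).** Let
$$A=\begin{pmatrix}1&0&1&1\\1&1&1&1\\1&1&0&1\\1&1&1&0\end{pmatrix},\qquad P=(1-y)x^2-(1+6y+y^2)x-y .$$
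The discriminant in $x$ is $y^4+12y^3+34y^2+16y+1$, which is squarefree modulo $3$. So $C$ is smooth, with good reduction at $3$. The Poncelet map sends
$$(0,0)\mapsto(1,-8)\mapsto\left(\tfrac89,-\tfrac1{72}\right)\mapsto\left(\tfrac9{584},-\tfrac{5175}{73}\right).$$
The last point is congruent to $(0,0)$ modulo $3$ but is different from it. Rational torsion injects under good reduction at an odd prime, so $L$ has infinite order. By Theorem A(2), the nonzero counts among $Z_1,\dots,Z_N$ have at least $cN$ distinct prime factors for large $N$.

**Example 3 (the determinant factor is needed).** Let $a_{02}=a_{20}=0$, and let all other entries be $1$. Then
$$P=(x+y-xy)^2-9xy.$$
The curve is irreducible and rational, with a node at $(0,0)$. So $A$ is Poncelet of order $1$.

The edges with $i+j$ odd form $2n$ parallel paths in the diamond, each with equally many black and white vertices. Across every second gap between these paths, all surviving edges have their black ends on the same side. Counting colours shows that no perfect matching uses these edges. Each resulting strip has a unique perfect matching, except the middle one, which is a $2\times 2n$ ladder. Hence
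$$Z_n=1,\ 2,\ 5,\ 13,\ 34,\ \dots$$
is the Fibonacci number $F_{2n+1}$, which is not of power type.
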